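\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{times}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cG}{{\mathcal G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of Lu's splitting theorem\\ for non-$C^2$ functionals on Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of G.~Lu's generalization of the Gromoll--Meyer splitting theorem to functionals whose gradient is only G\^ateaux differentiable. One Lipschitz estimate replaces the degree theory and the nonsmooth Morse--Palais lemma of the original proof. It turns the finite-dimensional reduction into a contraction, and the normal form into one monotone equation for a real number. The nondegenerate, parameterized and equivariant versions follow from the same argument.
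\end{abstract}

\tableofcontents

\section{Introduction}

The Morse lemma of Palais \cite{Pal} and the splitting theorem of Gromoll and Meyer \cite{GrM} describe a functional on a Hilbert space near a critical point. Their standard versions \cite{Ch,MaWi} require two continuous derivatives, which the variational integrals of quasi-linear elliptic problems on $W^{m,2}$ usually do not have. Duc, Hung and Khai \cite{DHK} proved a Morse--Palais lemma under much weaker smoothness, and Lu \cite{Lu13} used it to obtain splitting lemmas for functionals that are more regular on a densely embedded Banach space. In \cite{Lu17} Lu removed this extra regularity. The resulting splitting theorem is the central result of that paper and the basis of its applications to elliptic systems and to bifurcation; see also \cite{Lu19,Lu21}.

The proof in \cite{Lu17} has several stages. The nondegenerate case is derived from \cite{DHK}. Through its critical groups and a Poincar\'e--Hopf theorem, it determines a Browder--Skrypnik degree, and a homotopy of class $(S)_+$ then yields the reduction map. Uniqueness, continuity and Lipschitz continuity of this map are established separately, and the reduced functional is differentiated by a min-max argument. The normal form finally comes from a parameterized version of \cite{DHK} given in \cite{Lu13}. The October 2026 revision of \cite{Lu19} keeps this strategy, and we know of no shorter proof in the literature.

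The proof below uses none of these tools. Apart from calculus, it needs only the spectral decomposition of a self-adjoint operator, weak compactness of balls, the uniform boundedness principle and Banach's fixed point theorem.

We keep the notation of \cite{Lu17}. The origin of a real Hilbert space $H$ is $\theta$, its inner product and norm are $(\cdot,\cdot)_H$ and $\|\cdot\|$, and $\mathscr L_s(H)$ is the space of bounded self-adjoint operators. Open and closed balls in a subspace $E$ are written $B_E(\theta,r)$ and $\bar B_E(\theta,r)$. The classes $C^{1-0}$ and $C^{2-0}$ consist of locally Lipschitz maps and of functionals with locally Lipschitz gradient.

\begin{hypothesis}\label{hyp:1}
Let $X$ be a dense linear subspace of $H$, $V$ an open neighborhood of $\theta$, and $\cL\in C^1(V,\R)$ with $\nabla\cL(\theta)=\theta$. At each $x\in V\cap X$ the map $\nabla\cL$ has a G\^ateaux derivative $B(x)\in\mathscr L_s(H)$, and $B(x)=P(x)+Q(x)$ with $P(x)$ bounded and $Q(x)$ compact. For every sequence $(x_k)$ in $V\cap X$ with $\|x_k\|\to0$:
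\begin{description}
\item[(D2)] $\|P(x_k)u-P(\theta)u\|\to0$ for each $u\in H$;
\item[(D3)] $\|Q(x_k)-Q(\theta)\|\to0$;
\item[(D4)] there is $C_0>0$ such that $(P(x_k)u,u)_H\ge C_0\|u\|^2$ for all $u\in H$ and all large $k$.
\end{description}
\end{hypothesis}

This is \cite[Hypothesis 1.1]{Lu17} with two requirements omitted: that every $P(x)$ be positive definite, and the condition (D1) that $X$ contain the eigenvectors of $B(\theta)$ with nonpositive eigenvalues.

Section~\ref{sec:S} states and proves the splitting theorem and its variants. Section~\ref{sec:CR} contains two complements which the proofs do not use.

\section{The splitting theorem and its variants}\label{sec:S}

\subsection{Statements of main results}

Let $H^+$, $H^0$, $H^-$ be the spectral subspaces of $B(\theta)$ for $(0,\infty)$, $\{0\}$, $(-\infty,0)$, with orthogonal projections $P^+$, $P^0$, $P^-$. Write $u^\pm=P^\pm u$ and
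\begin{gather*}
H^\bot=H^+\oplus H^-,\qquad P^\bot=P^++P^-,\qquad J=P^+-P^-,\\
q(u)=(Ju,u)_H=\|u^+\|^2-\|u^-\|^2,\qquad D_r=B_{H^+}(\theta,r)+B_{H^-}(\theta,r).
\end{gather*}
We begin with the nondegenerate case, which is \cite[Theorem 2.1]{Lu17}.

\begin{theorem}[Morse--Palais Lemma]\label{th:1}
Under Hypothesis~\ref{hyp:1}, suppose $H^0=\{\theta\}$. Then $\theta$ is an isolated critical point, and there are $r>0$, an open neighborhood $W$ of $\theta$ and a homeomorphism $\phi:D_r\to W$ such that $\phi(\theta)=\theta$ and
$$
\cL(\phi(u))=\cL(\theta)+\|u^+\|^2-\|u^-\|^2\qquad\forall u\in D_r.
$$
For every closed subspace $\hat H\supset H^-$, the map $\phi$ restricts to a homeomorphism of $D_r\cap\hat H$ onto $W\cap\hat H$.
\end{theorem}

The main result is the following. It contains \cite[Theorem 2.2]{Lu17}, where it is also assumed that $X=H$ and $H^0\ne\{\theta\}$.

\begin{theorem}[Splitting Theorem]\label{th:2}
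Under Hypothesis~\ref{hyp:1} there are $\epsilon,r>0$, a unique continuous map $\varphi:B_{H^0}(\theta,\epsilon)\to H^\bot$ satisfying
\begin{equation}\label{e:red}
\varphi(\theta)=\theta,\qquad P^\bot\nabla\cL(z+\varphi(z))=\theta\quad\forall z\in B_{H^0}(\theta,\epsilon),
\end{equation}
an open neighborhood $W$ of $\theta$ in $H$, and an origin-preserving homeomorphism
$$
\Phi:B_{H^0}(\theta,\epsilon)\times D_r\to W,\qquad \Phi(z,u)=z+\varphi(z)+\phi_z(u),\quad \phi_z(u)\in H^\bot,
$$
such that
\begin{equation}\label{e:split}
\cL(\Phi(z,u))=\|u^+\|^2-\|u^-\|^2+\cL(z+\varphi(z))
\end{equation}
for all $(z,u)$ in its domain. The map $\varphi$ is Lipschitz, and:
\begin{description}
\item[(a)] $\Phi(z,\theta)=z+\varphi(z)$, and $\phi_z(u)\in H^-$ if and only if $u^+=\theta$;
\item[(b)] the functional $\cL^\circ(z):=\cL(z+\varphi(z))$ is of class $C^{2-0}$, in particular $C^1$, and $D\cL^\circ(z)v=D\cL(z+\varphi(z))v$ for all $v\in H^0$.
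\end{description}
\end{theorem}

The applications to bifurcation need the version with parameters from \cite[\S2.5]{Lu17}.

\begin{theorem}[Parameterized Splitting Theorem]\label{th:3}
Under Hypothesis~\ref{hyp:1}, let $\cG_1,\dots,\cG_n\in C^1(V,\R)$ have gradients which vanish at $\theta$ and are Lipschitz near $\theta$. Put $\cL_\lambda=\cL+\sum_j\lambda_j\cG_j$. Then there are $\delta,\epsilon,r>0$ such that the following hold with $\Lambda=[-\delta,\delta]^n$.
\begin{description}
\item[(i)] There is a unique continuous $\psi:\Lambda\times B_{H^0}(\theta,\epsilon)\to H^\bot$ with $\psi(\lambda,\theta)=\theta$ and $P^\bot\nabla\cL_\lambda(z+\psi(\lambda,z))=\theta$. It is Lipschitz.
\item[(ii)] Each $\cL^\circ_\lambda(z):=\cL_\lambda(z+\psi(\lambda,z))$ is of class $C^{2-0}$, and $D\cL^\circ_\lambda(z)$ is the restriction of $D\cL_\lambda(z+\psi(\lambda,z))$ to $H^0$.
\item[(iii)] There is a homeomorphism $(\lambda,z,u)\mapsto(\lambda,\Phi_\lambda(z,u))$ from $\Lambda\times B_{H^0}(\theta,\epsilon)\times D_r$ onto an open subset of $\Lambda\times H$, with $\Phi_\lambda(\theta,\theta)=\theta$ and
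$$
\cL_\lambda(\Phi_\lambda(z,u))=\|u^+\|^2-\|u^-\|^2+\cL_\lambda^\circ(z).
$$
\item[(iv)] If a group $G$ acts orthogonally on $H$ and leaves $V$, $\cL$ and all $\cG_j$ invariant, then $\psi(\lambda,\cdot)$ and $\Phi_\lambda$ are $G$-equivariant and $\cL^\circ_\lambda$ is $G$-invariant.
\end{description}
\end{theorem}

In \cite{Lu17} each $\nabla\cG_j$ has a G\^ateaux derivative on $V$ which is continuous at $\theta$. By the mean value inequality, $\nabla\cG_j$ is then Lipschitz near $\theta$. The image in (iii) is discussed in Remark~\ref{rm:W}.

\medskip
\noindent{\bf Strategy of the proofs and sources of the ideas.}\quad
The usual implicit function theorem compares $B(x)$ with $B(\theta)$. This is not available here, since $B(x)\to B(\theta)$ only strongly. We compare $B(x)$ instead with $cJ$ for a large constant $c$. The difference is not small, but its norm is at most some $b<c$ (Section~\ref{sec:lem}). This is enough to obtain $\varphi$ from a contraction (Section~\ref{sec:ift}). It also shows that the functional increases along the hyperbolas $t\mapsto e^tu^++e^{-t}u^-$. We define $\phi_z$ by moving each point along its hyperbola until \eqref{e:split} holds (Section~\ref{sec:nf}). Parameters are treated as additional directions in $H^0$ (Section~\ref{sec:par}).

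Several ingredients are classical. The weak convergence argument in Lemma~\ref{lem:key} is the usual one for Legendre forms \cite{He}, and a version of it underlies the Hessian estimates of \cite{Lu13}. Turning a strongly monotone Lipschitz map into a contraction is Zarantonello's device \cite{Za}, and the use of the reflection $J$ to gain monotonicity is familiar from saddle point reduction \cite{Am}. Moving points along gradient lines until two functions agree is the method used for $C^2$ functionals by Kuiper \cite{Ku} and in \cite[Chapter I]{Ch}. Morse lemmas for $C^{1,1}$ functions are due to Ioffe and Schwartzman \cite{IS}; see also \cite[Appendix E]{MD}. We therefore claim no novelty for the existence of a normal form under a Lipschitz condition such as \eqref{e:key}. What we add is that Hypothesis~\ref{hyp:1} implies \eqref{e:key}, and that the two-sided bound \eqref{e:sand} then gives the chart and its inverse together, with no differential equation to solve. No result from these works is used in the proofs.

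\subsection{A lemma}\label{sec:lem}

\begin{lemma}\label{lem:key}
Under Hypothesis~\ref{hyp:1} there are constants $0<b<c$ and a ball $U=B_H(\theta,2\rho)\subset V$ such that
\begin{equation}\label{e:key}
\|\nabla\cL(x)-\nabla\cL(y)-cJ(x-y)\|\le b\|x-y\|\qquad\forall x,y\in U.
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1.} {\it $H^0\oplus H^-$ has finite dimension.} Otherwise it contains an orthonormal sequence $(e_k)$, and $Q(\theta)e_k\to\theta$ by compactness. Applying (D4) to the constant sequence $\theta$ gives $0\ge(B(\theta)e_k,e_k)_H\ge C_0-\|Q(\theta)e_k\|$, which fails for large $k$. Thus $P^0$ and $I-J=P^0+2P^-$ have finite rank.

\smallskip
\noindent{\bf Step 2.} {\it There are $M,a>0$ and a ball $U=B_H(\theta,2\rho)\subset V$ such that for all $x\in U\cap X$ and $u\in H$,}
\begin{equation}\label{e:gard}
\|B(x)\|\le M,\qquad (B(x)u,Ju)_H+\|P^0u\|^2\ge a\|u\|^2.
\end{equation}
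If $x_k\to\theta$ in $V\cap X$, then $B_k:=B(x_k)\to B(\theta)$ strongly by (D2) and (D3). Hence $\sup_k\|B_k\|<\infty$ by the uniform boundedness principle. As the sequence is arbitrary, the first inequality holds near $\theta$.

If the second fails for every $a$ and $\rho$, there are such a sequence $(x_k)$ and unit vectors $u_k$ with $(B_ku_k,Ju_k)_H+\|P^0u_k\|^2<1/k$. Passing to a subsequence, write $u_k=u+v_k$ with $v_k\rightharpoonup\theta$. Then $\|v_k\|^2\to1-\|u\|^2$, while $Q(x_k)v_k$, $(I-J)v_k$ and $P^0v_k$ tend to $\theta$ in norm, by (D3) and Step 1. Consequently
\begin{align*}
(B_ku_k,Ju_k)_H&=(B_ku,Ju_k)_H+(v_k,B_kJu)_H+(B_kv_k,Jv_k)_H\\
&=(B(\theta)u,Ju)_H+(P(x_k)v_k,v_k)_H+o(1).
\end{align*}
Using (D4) and letting $k\to\infty$, we obtain
$$
0\ge\Big[(B(\theta)u^+,u^+)_H-(B(\theta)u^-,u^-)_H+\|P^0u\|^2\Big]+C_0(1-\|u\|^2).
$$
Both summands are nonnegative. The first is positive if $u\ne\theta$, and the second is positive if $u=\theta$. This contradiction proves \eqref{e:gard}.

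\smallskip
\noindent{\bf Step 3.} Fix $c>\max\{2,a,M^2/a\}$ and put $b=\sqrt{c^2-ca}$. Since $\|Ju\|^2=\|u\|^2-\|P^0u\|^2$ and $c^2\ge2c$, for $x\in U\cap X$ we have
\begin{align*}
\|(B(x)-cJ)u\|^2&\le(M^2+c^2)\|u\|^2-2c\big[(B(x)u,Ju)_H+\|P^0u\|^2\big]\\
&\le(M^2+c^2-2ca)\|u\|^2\le b^2\|u\|^2.
\end{align*}
The mean value inequality on segments in the convex set $U\cap X$ gives \eqref{e:key} for $x,y\in U\cap X$. It extends to $U$ because $X$ is dense and $\nabla\cL$ is continuous.
\end{proof}

The next two propositions use only the following consequence of Hypothesis~\ref{hyp:1}. In it, $P^\bot$, $J$, $q$ and $D_r$ refer to the given decomposition.

\begin{hypothesis}\label{hyp:2}
$H=H^+\oplus H^0\oplus H^-$ is an orthogonal decomposition into closed subspaces, $U=B_H(\theta,2\rho)$, and $\cL\in C^1(U,\R)$ satisfies $\nabla\cL(\theta)=\theta$ and \eqref{e:key} for some $0<b<c$.
\end{hypothesis}

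\subsection{An implicit function theorem}\label{sec:ift}

\begin{proposition}\label{prop:ift}
Under Hypothesis~\ref{hyp:2}, put $\kappa=b/c$ and $\epsilon=(1-\kappa)\rho$. For each $z\in B_{H^0}(\theta,\epsilon)$ the system
\begin{equation}\label{e:sys}
P^0x=z,\qquad P^\bot\nabla\cL(x)=\theta
\end{equation}
has exactly one solution $x=p(z)$ in $U$. The map $p$ is Lipschitz, $p(\theta)=\theta$ and $\|p(z)\|<\rho$. The functional $\cL\circ p$ is differentiable, and its gradient is the Lipschitz map $\nabla\cL\circ p$.
\end{proposition}

\begin{proof}
Define $N:U\to H^\bot$ by
$$
N(x)=P^\bot x-c^{-1}J\nabla\cL(x)=-c^{-1}J\big(\nabla\cL(x)-cJx\big).
$$
By \eqref{e:key}, $N$ is $\kappa$-Lipschitz, and $N(\theta)=\theta$. Comparing components in $H^0$ and $H^\bot$ shows that \eqref{e:sys} is equivalent to $x=z+N(x)$. The contraction $x\mapsto z+N(x)$ has at most one fixed point in $U$. It has one in $B_H(\theta,\rho)$, because it maps $\bar B_H(\theta,\rho)$ into that open ball. Clearly $p(\theta)=\theta$, and subtracting two fixed point equations gives $(1-\kappa)\|p(z)-p(z')\|\le\|z-z'\|$.

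By \eqref{e:key}, $\nabla\cL$ is Lipschitz on $U$. Since $\nabla\cL(p(z))\in H^0$, it follows that
\begin{align*}
\cL(p(z'))-\cL(p(z))&=(\nabla\cL(p(z)),p(z')-p(z))_H+O(\|z'-z\|^2)\\
&=(\nabla\cL(p(z)),z'-z)_H+O(\|z'-z\|^2).\qedhere
\end{align*}
\end{proof}

\subsection{Proofs of Theorems \ref{th:1} and \ref{th:2}}\label{sec:nf}

For $u\in H^\bot$ and $t\in\R$ put $g_tu=e^tu^++e^{-t}u^-$. Then $g_sg_t=g_{s+t}$ and $\frac{d}{dt}g_tu=Jg_tu$.

\begin{proposition}\label{prop:nf}
Under Hypothesis~\ref{hyp:2}, let $\epsilon$ and $p$ be as in Proposition~\ref{prop:ift}. There are $T,r>0$ with the following properties. For $z\in B_{H^0}(\theta,\epsilon)$ and $u\in D_r$, the arc $A(u):=\{g_tu:|t|\le T\}$ contains exactly one point $\phi_z(u)$ with
$$
\cL(p(z)+\phi_z(u))=q(u)+\cL(p(z)).
$$
The map $\Phi(z,u)=p(z)+\phi_z(u)$ is a homeomorphism of $B_{H^0}(\theta,\epsilon)\times D_r$ onto an open subset $W$ of $U$.
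\end{proposition}

\begin{proof}
For $z\in B_{H^0}(\theta,\epsilon)$ and $w\in B_{H^\bot}(\theta,\rho)$ set
$$
F(z,w)=\cL(p(z)+w)-\cL(p(z)).
$$
Since $P^\bot\nabla\cL(p(z))=\theta$, inequality \eqref{e:key} gives
\begin{equation}\label{e:grad}
\|P^\bot\nabla\cL(p(z)+w)-cJw\|\le b\|w\|.
\end{equation}

\noindent{\bf Step 1.} {\it Two consequences of \eqref{e:grad}.} Integrating along the segment from $\theta$ to $w$ gives $|F(z,w)-\frac c2q(w)|\le\frac b2\|w\|^2$, that is,
$$
\tfrac{c-b}2\|w^+\|^2-\tfrac{c+b}2\|w^-\|^2\le F(z,w)\le\tfrac{c+b}2\|w^+\|^2-\tfrac{c-b}2\|w^-\|^2.
$$
Choose $T>0$ with $e^{2T}\ge\frac{c+b}2$ and $e^{-2T}\le\frac{c-b}2$. Then
\begin{equation}\label{e:sand}
q(g_{-T}w)\le F(z,w)\le q(g_Tw).
\end{equation}
Next, pairing \eqref{e:grad} with $Jw$ at $w=g_tu$ gives the second of the relations
\begin{equation}\label{e:mono}
\frac{d}{dt}q(g_tu)=2\|g_tu\|^2,\qquad \frac{d}{dt}F(z,g_tu)\ge(c-b)\|g_tu\|^2;
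\end{equation}
it holds as long as $\|g_tu\|<\rho$. Thus $q$ and $F(z,\cdot)$ increase strictly along every nonconstant arc in their domains.

\smallskip
\noindent{\bf Step 2.} {\it The map and its inverse.} Put $r=e^{-T}\rho/2$, so that $A(u)\subset B_{H^\bot}(\theta,\rho)$ for $u\in D_r$. Applying \eqref{e:sand} to $w=g_{-T}u$ and to $w=g_Tu$ yields
$$
F(z,g_{-T}u)\le q(u)\le F(z,g_Tu).
$$
By the intermediate value theorem and \eqref{e:mono}, $A(u)$ contains exactly one point $w=\phi_z(u)$ with $F(z,w)=q(u)$. (For $u=\theta$ the arc is the single point $\theta$.) Likewise, by \eqref{e:sand} and \eqref{e:mono}, for each $w\in B_{H^\bot}(\theta,\rho)$ the arc $A(w)$ contains exactly one point $u=\chi_z(w)$ with $q(u)=F(z,w)$. The conditions $w\in A(u)$ and $u\in A(w)$ are equivalent. Hence, for $u\in D_r$ and $w\in B_{H^\bot}(\theta,\rho)$,
\begin{equation}\label{e:inv}
w=\phi_z(u)\iff u=\chi_z(w).
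\end{equation}

\noindent{\bf Step 3.} {\it Continuity.} Let $(z_k,u_k)\to(z,u)$ in $B_{H^0}(\theta,\epsilon)\times D_r$, and write $\phi_{z_k}(u_k)=g_{t_k}u_k$ with $|t_k|\le T$. Every subsequence has a further subsequence along which $t_k$ converges, say to $t$. Along it, $g_{t_k}u_k\to g_tu$. In the limit $F(z,g_tu)=q(u)$, so $g_tu=\phi_z(u)$ by uniqueness. Thus $(z,u)\mapsto\phi_z(u)$ is continuous. The same argument applies to $(z,w)\mapsto\chi_z(w)$.

Each $x$ in the open set $\{x\in H:\|P^0x\|<\epsilon\}$ is uniquely of the form $p(z)+w$ with $w\in H^\bot$, and $z=P^0x$ and $w=x-p(P^0x)$ depend continuously on $x$. Therefore
$$
W=\{p(z)+w:\ z\in B_{H^0}(\theta,\epsilon),\ w\in B_{H^\bot}(\theta,\rho),\ \chi_z(w)\in D_r\}
$$
is open. By \eqref{e:inv}, $\Phi$ is a bijection onto $W$, with continuous inverse $x\mapsto(z,\chi_z(w))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
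By Lemma~\ref{lem:key} both propositions apply. Put $\varphi(z)=p(z)-z$. Proposition~\ref{prop:ift} gives \eqref{e:red}, the Lipschitz continuity of $\varphi$, and (b). Proposition~\ref{prop:nf} gives $\Phi$ and \eqref{e:split}. Property (a) holds because $\phi_z(u)=e^tu^++e^{-t}u^-$ for some $t$.

Let $\varphi_1$ be another continuous map satisfying \eqref{e:red}. By uniqueness in $U$, the closed set $\{z:\varphi_1(z)=\varphi(z)\}$ coincides with the open set $\{z:z+\varphi_1(z)\in U\}$. It contains $\theta$, so it is the whole connected ball $B_{H^0}(\theta,\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Take $\phi=\phi_\theta$. Proposition~\ref{prop:ift} shows that $\theta$ is the only critical point in $U$. A closed subspace $\hat H\supset H^-$ equals $(\hat H\cap H^+)\oplus H^-$, so it is invariant under every $g_t$. Hence $\phi(u)\in\hat H$ if and only if $u\in\hat H$.
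\end{proof}

\subsection{Proof of Theorem \ref{th:3}}\label{sec:par}

Let $\tilde H=\R^n\oplus H$, decomposed by $\tilde H^\pm=H^\pm$ and $\tilde H^0=\R^n\oplus H^0$. Set
$$
\tilde\cL(\lambda,x)=\cL(x)+\Gamma(\lambda,x),\qquad \Gamma(\lambda,x)=\sum_j\lambda_j\big(\cG_j(x)-\cG_j(\theta)\big).
$$
Thus $\tilde\cL(\lambda,\cdot)$ and $\cL_\lambda$ differ by a constant, and
$$
\nabla\Gamma(\lambda,x)=\Big(\big(\cG_j(x)-\cG_j(\theta)\big)_{j=1}^n,\ \sum_j\lambda_j\nabla\cG_j(x)\Big).
$$
Let $\ell$ be a common Lipschitz constant of the $\nabla\cG_j$ near $\theta$. On a ball of small radius $R$ about the origin of $\tilde H$ we have $|\lambda|<R$ and $\|\nabla\cG_j(x)\|\le\ell R$. There the two components of $\nabla\Gamma$ have Lipschitz constants at most $\sqrt n\,\ell R$ and $2\sqrt n\,\ell R$. With $b,c,\rho$ as in Lemma~\ref{lem:key}, choose $R\le2\rho$ so small that $b+3\sqrt n\,\ell R<c$. Then $\tilde\cL$ satisfies Hypothesis~\ref{hyp:2} on this ball, with $b+3\sqrt n\,\ell R$ in place of $b$.

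Propositions~\ref{prop:ift} and~\ref{prop:nf} now give maps $\tilde p$ and $\tilde\Phi$ that preserve the $\tilde H^0$-component. They therefore have the form
$$
\tilde p(\lambda,z)=(\lambda,z+\psi(\lambda,z)),\qquad \tilde\Phi((\lambda,z),u)=(\lambda,\Phi_\lambda(z,u)).
$$
Restrict $(\lambda,z)$ to a product $\Lambda\times B_{H^0}(\theta,\epsilon)$ contained in the domain of $\tilde p$. The image of the restricted $\tilde\Phi$ is the part of an open subset of $\tilde H$ where $\lambda\in\Lambda$ and $\|P^0x\|<\epsilon$, so it is open in $\Lambda\times H$. Since $\nabla\cL_\lambda(\theta)=\theta$, uniqueness in \eqref{e:sys} gives $\psi(\lambda,\theta)=\theta$. The uniqueness of $\psi$ follows by connectedness, as for $\varphi$. The remaining assertions of (i)--(iii) are those of the two propositions.

For (iv), let $\gamma\in G$. Differentiating $\nabla\cL(\gamma x)=\gamma\nabla\cL(x)$ at $\theta$ shows that $\gamma$ commutes with $B(\theta)$, hence with $P^0$, $P^\pm$ and $g_t$. Let $\gamma$ act trivially on $\R^n$. It then preserves $\tilde\cL$, $q$ and all the balls involved, so it preserves the conditions that determine $\tilde p$ and $\tilde\Phi$ uniquely. Both maps therefore commute with $\gamma$, and (iv) follows.\hfill$\Box$

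\section{Concluding remarks}\label{sec:CR}

\begin{remark}\label{rm:Lip}
The homeomorphism $\Phi$ of Theorem~\ref{th:2} is in fact bi-Lipschitz. Below, $C$ denotes constants depending only on $b$, $c$ and $T$. From \eqref{e:grad} and the formula $F(z,w)=\int_0^1(\nabla\cL(p(z)+\tau w),w)_H\,d\tau$ we get
$$
|F(z_1,w_1)-F(z_2,w_2)|\le C\max_i\|w_i\|\,\big(\|z_1-z_2\|+\|w_1-w_2\|\big),
$$
and $q$ satisfies the same bound. Let $\phi_{z_i}(u_i)=g_{t_i}u_i$ with $|t_i|\le T$ and $\|u_2\|\le\|u_1\|$, and put $d=\|z_1-z_2\|+\|u_1-u_2\|$. By \eqref{e:mono},
\begin{align*}
C^{-1}\|u_1\|^2|t_1-t_2|&\le|F(z_1,g_{t_1}u_1)-F(z_1,g_{t_2}u_1)|\\
&\le|q(u_1)-q(u_2)|+|F(z_2,g_{t_2}u_2)-F(z_1,g_{t_2}u_1)|\le C\|u_1\|d.
\end{align*}
Hence
$$
\|g_{t_1}u_1-g_{t_2}u_2\|\le e^T\big(\|u_1\|\,|t_1-t_2|+\|u_1-u_2\|\big)\le Cd.
$$
Exchanging the roles of $F$ and $q$ gives the same estimate for $\chi$. Since $p$ is Lipschitz, so are $\Phi$ and $\Phi^{-1}$.
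\end{remark}

\begin{remark}\label{rm:W}
In \cite[\S2.5]{Lu17} the image of the homeomorphism in Theorem~\ref{th:3}(iii) is written as a product $\Lambda\times W$. In general the slices must depend on $\lambda$, as our statement allows. For example, take $H=\R^2$, $n=1$ and $\cL(x)=\cG_1(x)=x_1^2$. Then $\cL^\circ_\lambda=0$ for $|\lambda|<1$, and the normal form forces $(1+\lambda)\sup x_1^2=r^2$, where the supremum is taken over the image of $\Phi_\lambda$.
\end{remark}

\end{document}
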